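\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Path-by-path uniqueness of SDEs on the plane]
{Path-by-path uniqueness of multidimensional SDEs on the plane with subcritical drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

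\begin{document}

\begin{abstract}
We consider multidimensional stochastic differential equations on the plane driven by an additive Brownian sheet. We prove that almost every path of the sheet yields exactly one continuous solution if the drift is Borel and is dominated by a function of linear growth plus a function in $L^qL^p$, where $p\geq2$ and $d/p+2/q<1$. No monotonicity is needed. In particular, Davie's theorem for bounded measurable drifts holds on the plane. We also obtain strong existence and path-by-path uniqueness, in an explicit class of paths, for distributional drifts in $L^qC^{-\beta}$ with $\beta\geq0$ and $\beta+2/q<1$. Both results are false when the corresponding sum exceeds $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian sheet on $D=[0,1]^2$ and let $\xi:D\to\R^d$ be a given continuous function, which carries the boundary data. This paper is about the equation
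\begin{equation}\label{eq:main}
X_{s,t}=\xi_{s,t}+\int_0^s\int_0^t b(s',t',X_{s',t'})\dd t'\dd s'+W_{s,t},\qquad (s,t)\in D.
\end{equation}
It is the integral form of $\partial_s\partial_tX=b(s,t,X)+\partial_s\partial_tW$, that is, of a stochastic wave equation in characteristic coordinates (see \cite{FaNu93}). Strong well-posedness goes back to Cairoli \cite{Ca72} and Yeh \cite{Ye81} for Lipschitz coefficients, and to Nualart and Tindel \cite{NuTi97} for bounded nondecreasing drifts.

We ask for \emph{path-by-path uniqueness}: for almost every fixed path of $W$, the deterministic equation \eqref{eq:main} should have only one solution, adapted or not. This is a stronger property than pathwise uniqueness \cite{ShWr22}. For one-parameter Brownian motion it was proved by Davie \cite{Da07} for bounded Borel drifts (see also \cite{Sh16}). Anzeletti, L\^e and Ling \cite{ALL23} extended it to the condition $d/p+2/q<1$ of Krylov and R\"ockner \cite{KR05}. For drifts of negative H\"older regularity even pathwise uniqueness can fail, as shown by Hess-Childs and Rowan \cite{HR26}.

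On the plane, Bogso, Dieye and Menoukeu Pamen \cite{BDM22} proved path-by-path uniqueness for componentwise nondecreasing drifts of linear growth. Bogso and Menoukeu Pamen \cite{BM22} treated differences of two such drifts. For bounded Borel drifts, Bogso, Dieye, Menoukeu Pamen and Proske \cite{BDMP22} obtained a unique strong solution, but path-by-path uniqueness is recorded as an open problem in \cite{BDM21}. Bechtold, Harang and Rana \cite{BHR22} developed nonlinear Young equations on the plane, and Bechtold, Harang and Kern \cite{BHK23} supplied further estimates on local times of sheets. This theory reaches distributional drifts for sufficiently rough fractional sheets. Its uniqueness criterion requires the averaged drift to have more than two spatial derivatives, which the known estimates for the Brownian sheet do not provide when $b$ is merely bounded. Other results for fractional sheets are in \cite{BMP23,BOS26}.

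We remove the monotonicity assumption and determine the admissible singularities, up to the critical case. Theorem \ref{th:fun} gives existence and uniqueness among all continuous paths for Borel drifts of linear growth, to which one may add a term in $L^qL^p$ with $p\geq2$ and $d/p+2/q<1$. It is deduced from Theorem \ref{th:dist}, which covers drifts in $L^qC^{-\beta}$ with $\beta+2/q<1$. Thus any H\"older--Besov regularity greater than $-1$ is allowed, whereas the threshold for one parameter is $0$. Theorem \ref{th:sharp} shows that the constant $1$ cannot be increased in either condition. We do not decide the cases of equality.

The proof does not seek a Lipschitz estimate for the drift integral between two arbitrary paths. It compares an arbitrary path with adapted approximate solutions, one frequency $N$ at a time. The noise in a rectangle of area slightly larger than $N^{-2}$, whatever its shape, randomises this frequency. Consequently, integrals over the cells of a grid of such rectangles can be arranged in \emph{one-parameter} martingales, as for the strong martingales of Cairoli and Walsh \cite{CW75}. Choosing the shape of the cells according to the scale at which the competing path is examined, we get Gaussian tails that are strong enough for a union bound over all competitors.

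Several tools are borrowed. Averaging estimates along the noise come from \cite{Da07,CG16}, and their combination with nets of paths from \cite{Da07,Sh16}. Lemma \ref{lem:basic} is a stochastic sewing argument in the spirit of \cite{Le20,BHK23}, and Lemma \ref{lem:local} is a discrete form of the two-parameter sewing used in \cite{BHR22}. Lemma \ref{lem:occ} adapts the estimates along paths of finite variation of \cite{ALL23}. The counterexample uses supercritical scaling, as do the one-parameter examples in \cite{BFGM19}.

Section \ref{sec:def} fixes the notions of solution. Section \ref{sec:main} states the theorems and derives the positive ones from two auxiliary results. Section \ref{sec:prel} contains the averaging estimates, and Section \ref{sec:aux} proves the auxiliary results. The counterexample is in the Appendix.

\section{Basic definitions and concepts}\label{sec:def}

Points of $D$ are written $z=(s,t)$, and $[z_0,z]$ is the rectangle with lower left corner $z_0$ and upper right corner $z$. All rectangles $R=I\times J$ have sides parallel to the axes. We write $|R|$ for the area of $R$ and $u(R)$ for the rectangular increment of a function $u$. The space of continuous maps $D\to\R^d$ vanishing on both axes is $\cV_0$. We put $L^qL^p=L^q(D;L^p(\R^d))$ and $\|\cdot\|_{m,\Omega}=\|\cdot\|_{L^m(\Omega)}$. A random field is \emph{adapted} if its value at $z$ is measurable for the completed $\sigma$-field generated by $W$ on $[0,z]$.

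\begin{defi}
Let $b:D\times\R^d\to\R^d$ be Borel. A solution of \eqref{eq:main} for a given path of $W$ is a continuous map $X:D\to\R^d$ such that $\int_D|b(z,X_z)|\dd z<\infty$ and \eqref{eq:main} holds. A strong solution is an adapted field that is almost surely a solution.
\end{defi}

Fix an even Schwartz function $\rho$ whose Fourier transform has compact support and equals $1$ near $0$. The letters $N,M$ denote powers of two, at least $1$ unless stated otherwise. We set $S_Nf=N^d\rho(N\cdot)*f$, the convolution acting on the space variable. For $\beta>0$, the quantity $\sup_NN^{-\beta}\|S_Nf\|_\infty$ is a norm on the Besov space $C^{-\beta}=B^{-\beta}_{\infty,\infty}(\R^d)$. A \emph{distributional drift} is a family $(b(z))_{z\in D}$ of $\R^d$-valued tempered distributions for which every $S_Nb$ is Borel on $D\times\R^d$.

\begin{defi}
A regularised solution for a given path of $W$ is a map $u\in\cV_0$ such that
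\[
u(z)=\lim_{N\to\infty}\int_{[0,z]}S_Nb\big(z',\xi_{z'}+W_{z'}+u(z')\big)\dd z'\qquad\text{for all }z\in D.
\]
The corresponding state is $X=\xi+W+u$.
\end{defi}

As usual with distributional drifts, uniqueness will hold in a class of paths.

\begin{defi}
For $K\geq1$, let $\cU_K$ be the set of $u\in\cV_0$ for which there is $G\geq0$ with $\|G\|_{L^2(0,1)}\leq K$ and
\begin{equation}\label{eq:class}
|u(I\times J)|\leq\min\Big\{|J|^{1/2}\int_IG,\ |I|^{1/2}\int_JG\Big\}\qquad\text{for all intervals }I,J.
\end{equation}
We put $\cU=\bigcup_K\cU_K$.
\end{defi}

By the Cauchy--Schwarz inequality, $\cU$ contains the Cameron--Martin space $\{u\in\cV_0:\partial_s\partial_tu\in L^2(D)\}$.

\section{Main results}\label{sec:main}

We work under one of the following assumptions.

\begin{hyp}\label{hyp:fun}
The drift $b$ is a Borel function and
\[
|b(z,x)|\leq g(z)(1+|x|)+\bar b(z,x),
\]
where $g\in L^q(D)$ and $\bar b\in L^qL^p$ are nonnegative, $p,q\in[2,\infty)$, and $d/p+2/q<1$.
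\end{hyp}

\begin{hyp}\label{hyp:dist}
The drift $b$ is distributional and $\|S_Nb(z)\|_\infty\leq N^\beta g(z)$ for all $N$ and $z$, where $g\in L^q(D)$, $\beta\geq0$, $q<\infty$, and $\beta+2/q<1$.
\end{hyp}

Nothing is lost by taking finite exponents: an infinite $q$ can be lowered, and the case $p=\infty$ is covered by the term $g$. The restriction $p\geq2$ is automatic if $d\geq2$.

\begin{theorem}\label{th:fun}
Under Hypothesis \ref{hyp:fun}, for almost every path of $W$ equation \eqref{eq:main} has exactly one solution. This solution is adapted.
\end{theorem}

\begin{corollary}
If $b$ is Borel and $|b(z,x)|\leq C(1+|x|)$, in particular if $b$ is bounded and Borel, then \eqref{eq:main} has a strong solution and path-by-path uniqueness holds.
\end{corollary}

\begin{theorem}\label{th:dist}
Under Hypothesis \ref{hyp:dist}, for almost every path of $W$ there is exactly one regularised solution in $\cU$. This solution is adapted.
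\end{theorem}

The null sets may depend on $b$ and $\xi$. If $d=1$, $1<p<2$ and $1/p+2/q<1$, then Theorem \ref{th:dist} applies to $b\in L^qL^p$, but we do not claim uniqueness outside $\cU$.

\begin{theorem}\label{th:sharp}
Let $\xi=0$ and $q\in[1,\infty]$.
\begin{enumerate}
\item If $p\in[1,\infty]$ and $d/p+2/q>1$, there is $b\in L^qL^p$ for which \eqref{eq:main} has two strong solutions with different laws.
\item If $\beta\geq0$ and $\beta+2/q>1$, there is a Borel drift with $\sup_NN^{-\beta}\|S_Nb(\cdot)\|_\infty\in L^q(D)$ for which \eqref{eq:main} has two strong solutions with different laws. Both give regularised solutions, and almost surely there is no regularised solution in $\cU$.
\end{enumerate}
\end{theorem}

Both hypotheses are preserved when $b(z,x)$ is replaced by $b(z,x+\xi_z)$, so from now on $\xi=0$. We write
\[
\theta=\beta+2/q,\qquad \eta=(1-\theta)/2,
\]
with $\beta=d/p$ under Hypothesis \ref{hyp:fun}. The drift $S_Mb$ is Lipschitz in $x$, with a Lipschitz constant that is integrable over $D$. Picard iteration therefore gives a unique $u_M\in\cV_0$ with
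\[
u_M(z)=\int_{[0,z]}S_Mb(z',W_{z'}+u_M(z'))\dd z',
\]
and $u_M(z)$ depends only on the restrictions of $b$ and $W$ to $[0,z]$.

The two auxiliary results below are proved in Section \ref{sec:aux}. The first one treats small drifts.

\begin{prop}\label{prop:small}
Let $\beta,q$ be as in Hypothesis \ref{hyp:dist} and let $K,m\geq1$. There are $\kappa_0,C>0$ with the following property. Let $0<\kappa\leq\kappa_0$, let $g$ be deterministic with $\|g\|_{L^q(D)}\leq1$, and let $b$ be a random distributional drift, independent of $W$, with
\begin{equation}\label{eq:small}
\|S_Nb(z)\|_\infty\leq\kappa N^\beta g(z)\qquad\text{for all }N,z.
\end{equation}
Then, outside an event of probability at most $C\kappa^m$, the sequence $u_M$ converges uniformly to a regularised solution $u\in\cU_1$, and $u$ is the only regularised solution in $\cU_K$.
\end{prop}

The second one will place every solution of \eqref{eq:main} in $\cU$.

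\begin{lemma}\label{lem:occ}
Let $p,q$ be as in Hypothesis \ref{hyp:fun}, and let $F:D\times\R^d\to[0,\infty]$ be Borel with finite $L^qL^p$ norm. There is a random function $\Theta\geq0$ such that, almost surely,
\[
\Theta_2:=\|\Theta\|_{L^2(0,1)}<\infty,\qquad \Theta_1:=\int_0^1s^{-1/2}\Theta(s)\dd s<\infty,
\]
and
\begin{equation}\label{eq:occ}
\int_JF(s,t,W_{s,t}+\gamma_t)\dd t\leq\Theta(s)|J|^{\eta/2}\big(|J|^{1/2}+s^{-1/2}\Var_J\gamma\big)
\end{equation}
for all $s\in(0,1]$, all dyadic intervals $J$ and all continuous paths $\gamma$ of finite variation.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:dist}]
Let $\ell$ be a negative power of $4$ and put $t_j=j\ell$. We construct an adapted field $u^\ell$ strip by strip, starting from $u^\ell(s,0)=0$. If it is defined for $t\leq t_j$, set
\begin{align*}
\widetilde W_{s,t}&=\ell^{-1/2}(W_{s,t_j+\ell t}-W_{s,t_j}),\\
\widetilde b(s,t,x)&=\ell^{1/2}\,b\big(s,t_j+\ell t,W_{s,t_j}+u^\ell(s,t_j)+\ell^{1/2}x\big).
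\end{align*}
Then $\widetilde W$ is a Brownian sheet independent of $\widetilde b$. Applying $S_N$ to $\widetilde b$ amounts to applying $S_{N\ell^{-1/2}}$ to $b$. Hence $\widetilde b$ satisfies \eqref{eq:small} with $\kappa=\ell^\eta\|g\|_{L^q}$ and with the function $\ell^{1/q}g(s,t_j+\ell t)/\|g\|_{L^q}$. Let $\widetilde u(z)$ be the limit of the approximations $\widetilde u_M(z)$ associated with $(\widetilde b,\widetilde W)$ if this limit exists, and $0$ otherwise. Define
\[
u^\ell(s,t_j+\ell t)=u^\ell(s,t_j)+\ell^{1/2}\widetilde u(s,t).
\]

Fix an integer $K\geq1$. Let $\Omega_{\ell,K}$ be the event that the conclusion of Proposition \ref{prop:small}, with $2K$ in place of $K$, holds on all the strips. Its complement has probability at most $C\ell^{m\eta-1}$, which tends to $0$ with $\ell$ if $m>1/\eta$.

On $\Omega_{\ell,K}$ the field $u^\ell$ is a regularised solution. It belongs to $\cU$, as one sees by adding \eqref{eq:class} over the finitely many strips. Conversely, let $u\in\cU_K$ be a regularised solution, with function $G$ in \eqref{eq:class}. The rescaled increment $\ell^{-1/2}(u(s,t_j+\ell t)-u(s,t_j))$ satisfies \eqref{eq:class} with $G+\ell^{1/2}G(t_j+\ell\,\cdot)$, so it lies in $\cU_{2K}$. By induction on $j$ we get $u=u^\ell$ on $\Omega_{\ell,K}$.

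Any two elements of $\cU$ lie in a common $\cU_K$. So existence and uniqueness hold on $\bigcap_K\bigcup_\ell\Omega_{\ell,K}$, which has full probability. The solution equals the adapted field $u^\ell$ with probability tending to $1$, hence it is adapted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fun}]
\emph{Step 1: $b\in L^qL^p$.} By Young's inequality, Hypothesis \ref{hyp:dist} holds with $\beta=d/p$; we set $S_Nb(z)=0$ for the null set of $z$ where $b(z)\notin L^p$. Let $\mathcal N$ be the null set of $(z,x)$ at which $S_Nb$ does not converge to $b$. By the Hardy--Littlewood maximal inequality,
\[
F=|b|+\sup_N|S_Nb|+\infty\cdot\one_{\mathcal N}
\]
has finite $L^qL^p$ norm. Fix a path of $W$ for which Theorem \ref{th:dist} holds, and for which Lemma \ref{lem:occ} holds for $F$, also with the two parameters exchanged.

If $u\in\cU$, the variation of $u(s,\cdot)$ is at most $s^{1/2}\int_0^1G$. Then \eqref{eq:occ} gives $\int_DF(z,W_z+u(z))\dd z<\infty$. By dominated convergence, $u$ is a regularised solution if and only if $W+u$ solves \eqref{eq:main}. It remains to show that every solution $X=W+u$ of \eqref{eq:main} has $u\in\cU$.

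Put $\fm(R)=\int_R|b(z,X_z)|\dd z$. For $s'\leq s$ we have $\Var_Ju(s',\cdot)\leq\fm([0,s]\times J)$. Integrating \eqref{eq:occ} over $s'\in[0,s]$ gives
\[
\fm([0,s]\times J)\leq\Theta_2s^{1/2}|J|^{1/2}+\Theta_1|J|^{\eta/2}\,\fm([0,s]\times J).
\]
Since $\fm$ is finite, $\fm([0,s]\times J)\leq2\Theta_2s^{1/2}|J|^{1/2}$ for all dyadic $J$ with $\Theta_1|J|^{\eta/2}\leq1/2$. Inserting this in \eqref{eq:occ}, we find for these intervals
\[
\int_J|b(s,t,X_{s,t})|\dd t\leq(1+2\Theta_2)\Theta(s)|J|^{1/2}.
\]
An arbitrary interval is covered by at most $C(\omega)$ such dyadic intervals, none longer than itself. This gives the first bound in \eqref{eq:class}, and the second follows by symmetry.

\emph{Step 2: the general case.} Step 1 applies to $b^{(n)}=b\one_{\{|x|\leq n\}}$ for all $n$, outside a single null set. Let $X^{(n)}$ be the corresponding solutions. Any two solutions of \eqref{eq:main} are bounded, so they solve the same truncated equation and coincide.

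For existence, apply Lemma \ref{lem:occ} to $\bar b$. Choose a dyadic length $\ell=\ell(\omega)$ with $\Theta_1\ell^{\eta/2}\leq1/4$ and $\int_{[0,1]\times J}g\leq1/4$ whenever $|J|=\ell$. Let $y_k$ be the integral of $|b^{(n)}(z,X^{(n)}_z)|$ over $[0,1]\times[0,k\ell]$. Hypothesis \ref{hyp:fun} and \eqref{eq:occ} give
\[
y_{k+1}-y_k\leq\tfrac14(1+\|W\|_\infty+y_{k+1})+\Theta_2+\tfrac14y_{k+1}.
\]
Thus $\|X^{(n)}\|_\infty$ is bounded uniformly in $n$. For large $n$ the field $X^{(n)}$ solves \eqref{eq:main}, and $\lim_nX^{(n)}$ is adapted.
\end{proof}

\section{Preliminary results}\label{sec:prel}

In this section and in Subsections \ref{ss:reg} and \ref{ss:con} we are in the setting of Proposition \ref{prop:small}. Constants $C$ may depend on $d,\beta,q,\rho,K$ and on the orders of moments and derivatives, but not on $\kappa,b,g,N$. We take $\kappa_0$ as small as needed. Put
\[
\ve=\eta/20,\qquad A=A_N=N^{-2+2\ve},\qquad n=n_N=20\log_2N.
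\]
Any fixed power of $n$ is at most $CN^{\ve/2}$.

Let $M(N)\geq1/2$ be the largest power of two not exceeding $N^{1-\ve}/2$. With the conventions $S_{1/2}b=0$ and $u_{1/2}=0$, define
\[
\bar u_N=u_{M(N)},\qquad X^N=W+\bar u_N,\qquad b_N=S_Nb-S_{N/2}b.
\]

A \emph{block} is a rectangle $B=[\sigma,2\sigma)\times[\tau,2\tau)$ with $\sigma,\tau\in\{\frac12,\frac14,\dots\}$. It is \emph{good} for $N$ if $\sigma\tau\geq A$. There are at most $n^2$ good blocks, and none if $N=1$. Given a good block, we write $\lambda=(\sigma\tau)^{1/2}$ and $\nu(R)=|R\cap B|/|B|$.

Let $E_N$ be the set of points that lie in a good block and satisfy $g\leq N^{2/q}$. Then $|D\setminus E_N|\leq CN^{-2+3\ve}$. Set
\[
f_N=\one_{E_N}b_N,\qquad h_N=b_N-f_N,\qquad g_N=N^\beta g\one_{D\setminus E_N}.
\]
Bernstein's and H\"older's inequalities give, for $k\geq0$,
\begin{gather}
|\nabla^kf_N|\leq C\kappa N^{\theta+k},\qquad|\nabla^kh_N|\leq C\kappa N^kg_N,\label{eq:bern}\\
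\|g_N\|_{L^1(D)}\leq CN^{\theta-2+3\ve},\qquad\|g_N\|_{L^2(D)}\leq CN^{\theta-1+3\ve}.\label{eq:gN}
\end{gather}

For a Borel set $E\subset D$, let $\cG(E)$ be the $\sigma$-field generated by $b$ and by the white noise $\partial_s\partial_tW$ on $E$. Thus $X^N_z$ is $\cG([0,z])$-measurable. The next lemma is the source of all the cancellations.

\begin{lemma}\label{lem:dec}
Let $R=[z_0,z]\subset D$ have area at least $A$, and let $|E\cap R|=0$. Then, for $x\in\R^d$ and $k\leq3$,
\[
\big|\E[\nabla^kf_N(z,X^N_z+x)\,|\,\cG(E)]\big|\leq C\kappa N^{-10}.
\]
\end{lemma}

\begin{proof}
We may assume $N\geq2$ and, after moving $z_0$, that $|R|=A$. Put $y=A^{-1/2}W(R)$ and $\chi(z')=|R\cap[0,z']|/A$. Then $y$ is standard normal and independent of $W'=W-A^{1/2}\chi y$. Since $\cG(E)\subset\sigma(b,W')$, it is enough to integrate in $y$ with $b$ and $W'$ fixed.

On $[0,z]\setminus R$ the field $X^N$ does not depend on $y$. On $R$ the field $Z=A^{-1/2}X^N$ solves
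\[
Z_{z'}=\zeta_{z'}+\chi(z')y+\int_{[z_0,z']}a(z'',Z_{z''})\dd z'',\qquad a(z',x)=A^{-1/2}S_{M(N)}b(z',A^{1/2}x),
\]
where $\zeta$ does not depend on $y$. As $M(N)A^{1/2}\leq1$, for every $j\geq1$ we have
\[
\int_R\|\nabla^ja(z')\|_\infty\dd z'\leq C_j\kappa N^{1+\beta}A^{1-1/q}\leq C_j\kappa N^{\theta-1+2\ve}\leq C_j\kappa.
\]
For $\kappa_0$ small this is at most $1/3$ when $j=1$. Differentiating the equation in $y$ shows that $\Phi(y)=Z_z$ is smooth, that $|\nabla\Phi-\mathrm{Id}|\leq1/2$, and, by induction, that $|\nabla^j\Phi|\leq C_j$ for $j\geq1$. So $\Phi$ is a diffeomorphism whose inverse also has bounded derivatives. By change of variables, $\Phi(y)$ has a smooth density $\varpi$ with $\|\nabla^j\varpi\|_{L^1}\leq C_j$.

The function $f=\nabla^kf_N(z,\cdot+x)$ has its spectrum in an annulus of size $N$. Hence $f=\Delta^j\widetilde f$ with $\|\widetilde f\|_\infty\leq C_jN^{-2j}\|f\|_\infty$. Integration by parts gives
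\[
\Big|\int f(A^{1/2}x')\varpi(x')\dd x'\Big|\leq C_j(AN^2)^{-j}\|f\|_\infty\leq C_j\kappa N^{4-2j\ve}.
\]
It remains to take $j$ large.
\end{proof}

Fix a radius $L$, depending only on $d,\beta,q,\rho,K$, large enough for the shifts used below.

\begin{lemma}\label{lem:basic}
There are a random variable $\Xi\geq1$, with $\|\Xi\|_{m,\Omega}\leq C$ for every $m$, and random functions $H_N\geq0$, with $\|H_N\|_{L^2(0,1)}\leq\Xi N^{-1+3\ve}$, such that the following bounds hold for all $N$, all $|x|\leq L$ and all $k\leq3$. For every rectangle $R$ in a good block,
\begin{equation}\label{eq:2d}
\Big|\int_R\nabla^kf_N(z,X^N_z+x)\dd z\Big|\leq\Xi\kappa N^{\theta+k-2+3\ve}\nu(R)^{1/2}.
\end{equation}
For every $s$ and every interval $J\subset[0,1]$,
\begin{equation}\label{eq:1d}
\Big|\int_J\nabla^kf_N(s,t,X^N_{s,t}+x)\dd t\Big|\leq\kappa N^{\theta+k}H_N(s)|J|^{1/2},
\end{equation}
and the same is true with the two parameters exchanged.
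\end{lemma}

\begin{proof}
Let $(Z_t)_{t\in J}$ be adapted to a filtration $(\mathcal H_t)$, with $\|Z_t\|_{m,\Omega}\leq c_1$ and $|\E[Z_t|\mathcal H_{t-\ell}]|\leq c_2$, where $m\geq2$. Then
\begin{equation}\label{eq:burk}
\Big\|\int_JZ_t\dd t\Big\|_{m,\Omega}\leq Cc_1(\ell|J|)^{1/2}+c_2|J|.
\end{equation}
To see this, cut $J$ into intervals $J_i$ of length $\ell$, the last one possibly shorter, and subtract from $\int_{J_i}Z$ its conditional expectation at time $\inf J_i-\ell$. The even terms and the odd terms are then martingale differences, and Burkholder's inequality applies.

Put $F_z=\kappa^{-1}N^{-\theta-k}\nabla^kf_N(z,X^N_z+x)$, so that $|F_z|\leq C$. Let $R=I\times J$ lie in a good block. For $s\in I$ apply \eqref{eq:burk} with $\mathcal H_t=\cG([0,1]\times[0,t])$ and $\ell=A/\sigma\leq\tau$. Lemma \ref{lem:dec}, used for $[0,s]\times[t-\ell,t]$, gives $c_2=CN^{-10}$. Thus
\begin{equation}\label{eq:1dm}
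\Big\|\int_JF_{s,t}\dd t\Big\|_{m,\Omega}\leq C(A|J|/\sigma)^{1/2}.
\end{equation}
Next apply \eqref{eq:burk} to $Z_s=\int_JF_{s,t}\dd t$, with $\mathcal H_s=\cG([0,s]\times[0,1])$, $\ell=A/\tau$ and $c_2=CN^{-10}|J|$. This gives $\|\int_RF\|_{m,\Omega}\leq CA\nu(R)^{1/2}$.

We now make these bounds uniform. If $\nu(R)\leq N^{-4}$, then $|\int_RF|\leq C|R|\leq CA\nu(R)^{1/2}$. Otherwise, round $x$ and the corners of $R$, measured in units of $\sigma$ and $\tau$, to multiples of $N^{-10}$. This changes the integral by at most $CN^{-9}\leq CA\nu(R)^{1/2}$. The number of rounded configurations is polynomial in $N$. Taking $m$ large, we conclude that the supremum of $|\int_RF|/(A\nu(R)^{1/2})$ over $k$, $x$, $R$ and the good blocks has $L^m(\Omega)$ norm at most $CN^{\ve/2}$.

Let $H_N(s)$ be the best constant in \eqref{eq:1d}. It vanishes for $s<A$. Summing \eqref{eq:1dm} over the good blocks of a column and rounding in the same way gives $\|H_N(s)\|_{m,\Omega}\leq CN^{\ve/2}(A/s)^{1/2}$. By Minkowski's inequality, $\|H_N\|_{L^2(0,1)}$ has $L^m(\Omega)$ norm at most $CN^{-1+2\ve}$. The exchanged bound is symmetric, and we take the larger of the two functions. Finally, let $\Xi\geq1$ be the best constant for all $N$ simultaneously. Its moments are bounded because $\sum_NN^{-\ve/2}<\infty$.
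\end{proof}

We next introduce the norms in which the equation will be a contraction. By \eqref{eq:gN}, the function $\Gamma=\sum_NN^{1+\eta}g_N$ satisfies $\|\Gamma\|_{L^1(D)}\leq C$. Let $\phi_0$ be the measure on $[0,1]$ with density
\[
s^{\ve-1}+\int_0^1\big(\Gamma(s,t)+\Gamma(t,s)\big)\dd t.
\]
A \emph{control} is an absolutely continuous measure $\phi\geq\phi_0$ of total mass at most $\phi_0([0,1])+(K+1)^2$. For $v\in\cV_0$ put
\[
\|v\|_\phi=\sup_{I,J}\frac{|v(I\times J)|}{(\phi(I)\phi(J))^{1/2}}.
\]
Then $\|v\|_\infty\leq C\|v\|_\phi\leq C\|v\|_{\phi_0}$ and $|I|\leq\phi(I)$. The sides of a good block satisfy $\sigma,\tau\geq N^{-2}$. Therefore
\begin{equation}\label{eq:cmp}
|I|\leq2\sigma N^{2\ve}\phi(I)\ \text{ for }I\subset[0,2\sigma],\qquad\nu(I\times J)\leq4N^{4\ve}\phi(I)\phi(J),
\end{equation}
and the first bound also holds for $\tau$.

Given $\phi$, divide $[0,1)$ into $2^i$ half-open intervals of equal $\phi$-mass, and let $\pi_is$ be the left endpoint of the one that contains $s$. A \emph{cell of level $(i,j)$} is a product of an interval of level $i$ and an interval of level $j$. For $v\in\cV_0$ and $i,j\geq1$, set
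\[
v_{ij}(s,t)=v\big([\pi_{i-1}s,\pi_is]\times[\pi_{j-1}t,\pi_jt]\big).
\]
This function is constant on cells of level $(i,j)$. Since $\sum_{i,j\leq n}v_{ij}(s,t)=v(\pi_ns,\pi_nt)$, we have
\begin{equation}\label{eq:trunc}
|v_{ij}|\leq C2^{-(i+j)/2}\|v\|_\phi,\qquad\Big|v-\sum_{i,j\leq n}v_{ij}\Big|\leq CN^{-10}\|v\|_\phi.
\end{equation}

\begin{lemma}\label{lem:local}
Let $B$ be a good block, let $\phi$ be a control, and let $L/6\geq a_0\geq a_1\geq\dots\geq0$. Put $e_i=N2^{-i/2}a_i$. Let $w=\sum_{1\leq i,j\leq n}w_{ij}$, where $w_{ij}$ is constant on cells of level $(i,j)$ and
\[
|w_{ij}|\leq2^{-(i+j)/2}\min(a_i,a_j)\quad\text{on }B.
\]
If the rectangle $R\subset B$ lies in one cell of level $(i_0,j_0)$, with $0\leq i_0,j_0\leq n$, then
\[
\Big|\int_R\nabla f_N(z,X^N_z+w(z))\dd z\Big|\leq C\Xi\kappa N^{\theta-1+4\ve}(1+e_{i_0})(1+e_{j_0})\,\nu(R)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $w^{ij}=\sum_{i'\leq i,j'\leq j}w_{i'j'}$, and let $\Psi_{ij}$ be the integral with $w^{ij}$ in place of $w$. Then
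\begin{align*}
\Psi_{nn}=\Psi_{i_0j_0}&+\sum_{i>i_0}(\Psi_{ij_0}-\Psi_{i-1,j_0})+\sum_{j>j_0}(\Psi_{i_0j}-\Psi_{i_0,j-1})\\
&+\sum_{i>i_0,j>j_0}(\Psi_{ij}-\Psi_{i-1,j}-\Psi_{i,j-1}+\Psi_{i-1,j-1}).
\end{align*}
On $B$, all partial sums of the $w_{ij}$ are bounded by $6a_0\leq L$. Moreover $|w^{ij}-w^{i-1,j}|\leq3\cdot2^{-i/2}a_i$, and similarly in $j$.

Put $P_0=\Xi\kappa N^{\theta-1+3\ve}$. On a cell $Q$ of level $(i,j)$, the four shifts in the last sum are constant. Apply Taylor's formula to $x\mapsto\int_{R\cap Q}\nabla f_N(z,X^N_z+x)\dd z$ and use \eqref{eq:2d} with $k=2,3$. The contribution of $Q$ is then at most
\[
CP_0\,\nu(R\cap Q)^{1/2}\,2^{-(i+j)/2}(Na_i+N^2a_ia_j).
\]
By the Cauchy--Schwarz inequality, $\sum_Q\nu(R\cap Q)^{1/2}\leq2^{(i-i_0+j-j_0)/2}\nu(R)^{1/2}$. So each term of the last sum is at most $CP_0\nu(R)^{1/2}(e_{i_0}+e_{i_0}e_{j_0})$. In the same way, the terms of the two single sums are at most $CP_0\nu(R)^{1/2}e_{i_0}$ and $CP_0\nu(R)^{1/2}e_{j_0}$ respectively. Also $|\Psi_{i_0j_0}|\leq P_0\nu(R)^{1/2}$. There are at most $(n+1)^2\leq CN^\ve$ terms in all.
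\end{proof}

\section{Proof of the auxiliary results}\label{sec:aux}

\subsection{Regularization by noise}\label{ss:reg}

For $u\in\cV_0$ define
\[
T_Nu(z)=\int_{[0,z]}b_N(z',W_{z'}+u(z'))\dd z'.
\]
Part (3) of the next proposition is the main estimate of the paper. It allows perturbations that are much larger than the wavelength $1/N$.

\begin{prop}\label{prop:key}
Outside an event of probability at most $C\kappa^m$, we have $\Xi\leq\kappa^{-1/4}$, and the following statements hold for all $N$ and all controls $\phi$.
\begin{enumerate}
\item $\|T_N\bar u_N\|_\phi\leq C\kappa^{1/2}N^{-1-\eta}$.
\item If $u,u'\in\cV_0$ satisfy $\|u-\bar u_N\|_\phi\leq2/N$ and $\|u'-\bar u_N\|_\phi\leq2/N$, then
\[
\|T_Nu-T_Nu'\|_\phi\leq C\kappa^{1/2}N^{-\eta}\|u-u'\|_\phi.
\]
\item If $v\in\cV_0$ satisfies \eqref{eq:class} for some $G$ with $G^2\dd s\leq\phi$, and if $\delta\geq\max(\|v\|_\phi,1/N)$, then
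\[
\|T_N(\bar u_N+v)-T_N\bar u_N\|_\phi\leq C\kappa^{1/2}N^{-\eta}\delta.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Lambda=\kappa^{-1/4}$. By Markov's inequality we may assume $\Xi\leq\Lambda$. Fix $R=I\times J$ and write $[R]=(\phi(I)\phi(J))^{1/2}$, so that $|R|\leq[R]^2\leq C[R]$. By the definition of $\phi_0$,
\[
\int_Rg_N\leq N^{-1-\eta}\min(\phi(I),\phi(J))\leq N^{-1-\eta}[R].
\]
Together with \eqref{eq:bern}, this bounds the contribution of $h_N$ in all three statements. We may therefore replace $b_N$ by $f_N$ and consider one good block $B$ at a time. Sums over blocks and over levels $i,j\leq n$ cost a factor $n^4\leq CN^\ve$. Recall that $\theta-1=-2\eta$ and $20\ve=\eta$.

Statement (1) follows from \eqref{eq:2d} and \eqref{eq:cmp}.

For (2), put $v=u-u'$ and $w=u'-\bar u_N+\vartheta v$ with $\vartheta\in[0,1]$. We must bound $\int_{R\cap B}\nabla f_N(z,X^N_z+w)v\dd z$. By \eqref{eq:trunc}, we can truncate the expansions of $v$ and $w$ at level $n$, with an error of at most $C\kappa N^{\theta-8}\|v\|_\phi[R]$. Lemma \ref{lem:local} applies with $a_i=C/N$, so that $e_i\leq C$. Summing over the $2^{i+j}$ cells $Q$ of level $(i,j)$, we see that $v_{ij}$ contributes at most
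\[
C\Xi\kappa N^{\theta-1+4\ve}\,2^{-(i+j)/2}\|v\|_\phi\sum_Q\nu(R\cap Q)^{1/2}\leq C\Xi\kappa N^{\theta-1+6\ve}\|v\|_\phi[R].
\]
This proves (2). We prove (3) in four steps.

\emph{Step 1: reduction to one level.} Condition \eqref{eq:class} implies $\|v\|_\phi\leq\|G\|_{L^2}\leq C$. So we may assume that $\delta$ is a power of two in $[1/N,C]$. By \eqref{eq:class} and \eqref{eq:cmp}, for $I'\times J'\subset[0,2\sigma]\times[0,2\tau]$,
\[
|v(I'\times J')|\leq\big(|I'|\,|J'|\,\phi(I')\big)^{1/2}\leq2\lambda N^{2\ve}\phi(I')\phi(J')^{1/2},
\]
and symmetrically. Hence, on $B$,
\begin{equation}\label{eq:ai}
|v_{ij}|\leq2^{-(i+j)/2}\min(a_i,a_j),\qquad a_i=C\min\big(\delta,N^{2\ve}\lambda2^{-i/2}\big).
\end{equation}
Truncate $v$ at level $n$ as before, and add the terms $v_{ij}$ one at a time, in order of increasing $i+j$. By the fundamental theorem of calculus, it suffices to prove
\begin{equation}\label{eq:goal}
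|Y|\leq C\kappa^{1/2}N^{\theta-1+14\ve}\delta[R],\qquad Y=\int_{R\cap B}\nabla f_N(z,X^N_z+w)v_{ij}\dd z,
\end{equation}
where $w$ is the sum of $\vartheta v_{ij}$, $\vartheta\in[0,1]$, and of the terms that precede $v_{ij}$. If $[R]\leq N^{-5}$, this follows from \eqref{eq:bern}. We therefore assume $[R]>N^{-5}$ and, by symmetry, $i\geq j$.

\emph{Step 2: choice of the cells.} Let $r\geq0$ be the integer with $4^r\leq\lambda^2/A<4^{r+1}$. Then $4^r\leq N^2$ and $N\lambda2^{-r}\leq2N^\ve$. Set
\[
(i_0,j_0)=\begin{cases}(r,r)&\text{if }i\leq r,\\ (i,\max\{j,2r-i\})&\text{if }i>r.\end{cases}
\]
In both cases $v_{ij}$ is constant on cells of level $(i_0,j_0)$. We claim that
\begin{equation}\label{eq:shape}
a_i(1+e_{i_0})(1+e_{j_0})\leq CN^{6\ve}\delta.
\end{equation}
For $l\geq r$ we have $e_l\leq CN^{1+2\ve}\lambda2^{-l}\leq CN^{3\ve}$. This proves the claim when $i\leq r$. When $i>r$, it still bounds $e_{i_0}$. Moreover, since $i+j_0\geq2r$,
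\[
a_ie_{j_0}\leq CN^{2\ve}\lambda2^{-i/2}\cdot N2^{-j_0/2}\delta\leq CN^{3\ve}\delta.
\]
So \eqref{eq:shape} holds. By Lemma \ref{lem:local} and \eqref{eq:ai}, for any rectangle $R'\subset B$ inside a cell of level $(i_0,j_0)$,
\begin{equation}\label{eq:cell}
\Big|\int_{R'}\nabla f_N(z,X^N_z+w)v_{ij}\dd z\Big|\leq C\Xi\kappa N^{\theta-1+10\ve}\delta\,2^{-(i+j)/2}\nu(R')^{1/2}.
\end{equation}
This bound is valid for almost every $\omega$, whatever the size of $\Xi$.

If $i+j>2r$, then $(i_0,j_0)=(i,j)$. Summing \eqref{eq:cell} over the cells and using \eqref{eq:cmp} gives \eqref{eq:goal}. From now on $i+j\leq2r$, so that $i_0+j_0=2r$.

\emph{Step 3: a Gaussian tail for deterministic data.} Fix $N,B,i,j,\delta$ and a power of two $\alpha\in[N^{-5},C]$. Call $(\phi,v,\vartheta,R)$ a \emph{datum} if it satisfies the assumptions above and $\alpha/2<[R]\leq\alpha$. In this step the datum is deterministic.

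Let $s_k=\sigma(1+k2^{-i_0})$ and $t_l=\tau(1+l2^{-j_0})$ for $k,l\geq-1$. Partition $B$ into the rectangles $P=[s_k,s_{k+1})\times[t_l,t_{l+1})$, $k,l\geq0$. They have area $\lambda^24^{-r}\geq A$. Write $Y=\sum_PY_P$ accordingly. By \eqref{eq:cell},
\[
|Y_P|\leq C\Xi\kappa N^{\theta-1+10\ve}\delta\,2^{-(i+j)/2}d_P,\qquad d_P=\sum_Q\nu(P\cap Q\cap R)^{1/2},
\]
where $Q$ runs over the cells of level $(i_0,j_0)$.

The number $d_P$ is a product of two one-dimensional sums. The interval $I_k=I\cap[s_k,s_{k+1})$ meets at most $2+2^{i_0}\phi(I_k)$ intervals of level $i_0$. Hence the square of the first sum is at most
\[
\frac{|I_k|}{\sigma}\big(2+2^{i_0}\phi(I_k)\big)\leq\frac{2|I_k|}{\sigma}+\phi(I_k)\leq CN^{2\ve}\phi(I_k).
\]
The second sum is treated likewise, and we obtain $\sum_Pd_P^2\leq CN^{4\ve}\alpha^2$.

Let $\E_P$ denote conditional expectation given $\cG(E_P)$, where
\[
E_P=\{s\leq s_{k-1}\}\cup\{s\leq s_{k+1},\ t\leq t_{l-1}\}.
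\]
For $z\in P$, the rectangle $[(s_{k-1},t_{l-1}),z]$ has area at least $A$ and meets $E_P$ in a null set. Since $w$ and $v_{ij}$ are deterministic, Lemma \ref{lem:dec} gives
\begin{equation}\label{eq:bias}
\sum_P|\E_PY_P|\leq C\kappa N^{-10}.
\end{equation}
For each $N$, at most $CN^3$ different sets $E_P$ can occur, and they do not depend on the datum. Let $\Omega_0$ be the event that $\Xi\leq\Lambda$ and that $\E_P[\Xi^2]\leq\Lambda^2N^{2\ve}$ for all $N$ and all these sets. By the Jensen and Markov inequalities, with high moments of $\Xi$, we have $\Pb(\Omega_0^c)\leq C\kappa^m$. On $\Omega_0$,
\[
\sum_P\big(|Y_P|^2+\E_P|Y_P|^2\big)\leq V^2,\qquad V=C\Lambda\kappa N^{\theta-1+13\ve}\delta\alpha\,2^{-(i+j)/2}.
\]

Now fix the parities of $k$ and $l$, and order the corresponding rectangles lexicographically. If $P$ precedes $P'$, then $E_P\subset E_{P'}$ and $Y_P$ is $\cG(E_{P'})$-measurable. We use the exponential supermartingale of Bercu and Touati \cite{BT08}. The inequality $e^{y-y^2/2}\leq1+y+y^2/2$, $y\in\R$, and successive conditioning give, for each coordinate of $Y$ and each $\mu\in\R$,
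\[
\E\exp\Big(\mu\sum_P(Y_P-\E_PY_P)-\frac{\mu^2}2\sum_P(Y_P^2+\E_PY_P^2)\Big)\leq1,
\]
the sums running over one parity class. Take $\mu=\pm y/V$, add the four classes and the $d$ coordinates, and use \eqref{eq:bias}. For every $y>0$ we get
\begin{equation}\label{eq:tail}
\Pb\big(\Omega_0\cap\{|Y|>CyV+C\kappa N^{-10}\}\big)\leq Ce^{-y^2/2}.
\end{equation}

\emph{Step 4: all data at once.} The functions $w$ and $v_{ij}\one_R$ are determined by $\vartheta$, the corners of $R$, the $2^{i+j}$ points of the grid of level $i+j$, and the values of the $v_{i'j'}$ with $i'+j'\leq i+j$. These are at most $Cn^22^{i+j}$ numbers, each bounded by $C$. Round them to multiples of $N^{-20}$, and choose one datum for each rounding that occurs. This gives a deterministic family of at most $\exp(Cn^32^{i+j})$ data.

Recall that $2^{i+j}\leq N^2$. For two data with the same rounding, the functions $w$ and $v_{ij}\one_R$ differ by at most $Cn^2N^{-20}$ outside a set of area $CN^{-18}$. By \eqref{eq:bern}, the two values of $Y$ then differ by at most $C\kappa N^{\theta-16}$.

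Apply \eqref{eq:tail} to the chosen family, with $y=\Lambda N^\ve2^{(i+j)/2}$. For $\kappa_0$ small, the union of the exceptional events has probability at most $C\exp(-\Lambda^2N^{2\ve}/4)$. There are at most $Cn^6$ choices of $(B,i,j,\delta,\alpha)$. Summing over these and over $N$ gives a probability of at most $C\kappa^m$. On the rest of $\Omega_0$, every datum satisfies
\[
|Y|\leq C\Lambda^2\kappa N^{\theta-1+14\ve}\delta\alpha+C\kappa N^{-10}.
\]
Since $\delta\alpha\geq N^{-6}$ and $\Lambda^2\kappa=\kappa^{1/2}$, this is \eqref{eq:goal}.
\end{proof}

\subsection{A contraction argument}\label{ss:con}

\begin{proof}[Proof of Proposition \ref{prop:small}]
Fix $\omega$ for which Proposition \ref{prop:key} holds.

\emph{Existence.} We show by induction on $M\geq1$ that
\begin{equation}\label{eq:cauchy}
\|u_M-u_{M/2}\|_{\phi_0}\leq\tfrac1{16}M^{-1-\eta}.
\end{equation}
Note that $M(N)>N^{1-\ve}/4$ and $(1-\ve)(1+\eta)\geq1$. So if \eqref{eq:cauchy} holds up to $M'$, then
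\begin{equation}\label{eq:close}
\|u_{M'}-\bar u_N\|_{\phi_0}\leq\tfrac1{16}M(N)^{-1-\eta}\leq1/N\qquad\text{whenever }M(N)\leq M'.
\end{equation}

Assume \eqref{eq:cauchy} up to $M/2$; for $M=1$ this is no assumption. Let $\mathcal B\subset\cV_0$ be the closed ball for $\|\cdot\|_{\phi_0}$ with centre $u_{M/2}$ and radius $\frac1{16}M^{-1-\eta}$. It is complete. For $N\leq M$ we have $M(N)\leq M/2$, so by \eqref{eq:close} every $u\in\mathcal B$ is within $2/N$ of $\bar u_N$. By Proposition \ref{prop:key}(2), the map $\sum_{N\leq M}T_N$ is Lipschitz on $\mathcal B$ with constant $C\kappa^{1/2}$. It moves the centre by $T_Mu_{M/2}$, whose norm is at most $C\kappa^{1/2}M^{-1-\eta}$ by (1) and (2). For $\kappa_0$ small it is thus a contraction of $\mathcal B$ into itself. Its fixed point is $u_M$, which proves \eqref{eq:cauchy}.

Hence $u_M$ converges in $\|\cdot\|_{\phi_0}$, and so uniformly, to some $u$ with $\|u-\bar u_N\|_{\phi_0}\leq1/N$ for all $N$. By (2),
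\[
\Big\|\sum_{N\leq M}T_Nu-u_M\Big\|_{\phi_0}\leq C\kappa^{1/2}\|u-u_M\|_{\phi_0}\longrightarrow0.
\]
So $u$ is a regularised solution.

\emph{Regularity.} Let $N\leq M$ and $w=u_M-\bar u_N$. For the grid of $\phi_0$, \eqref{eq:close} gives $|w(s,\pi_jt)-w(s,\pi_{j-1}t)|\leq C2^{-j/2}/N$, and $w(s,\pi_0t)=0$. We telescope over $j\leq n$ and apply \eqref{eq:1d} with $k=1$ on each of the $2^j$ intervals of level $j$. By the Cauchy--Schwarz inequality, each level contributes at most $C\kappa N^\theta H_N(s)|J|^{1/2}$. We bound the initial term by \eqref{eq:1d} with $k=0$, and the remainder and $h_N$ by \eqref{eq:bern}. This yields
\[
\Big|\int_Jb_N(s,t,W_{s,t}+u_M(s,t))\dd t\Big|\leq C\kappa\Big(N^{\theta+\ve}H_N(s)+N^{-1}+\|g_N(s,\cdot)\|_{L^2}\Big)|J|^{1/2}.
\]
The factor in front of $|J|^{1/2}$ does not depend on $M$. By Lemma \ref{lem:basic} and \eqref{eq:gN}, its sum over $N$ has $L^2(0,1)$ norm at most $C\kappa\Xi\leq C\kappa^{3/4}$. The same holds with the parameters exchanged. Thus all the $u_M$, and therefore $u$, satisfy \eqref{eq:class} with a single function $G^*$ of norm at most $1$.

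\emph{Uniqueness.} Let $u'\in\cU_K$ be a regularised solution, with function $G$. Then $\phi=\phi_0+(G+G^*)^2\dd s$ is a control and $\delta=\|u'-u\|_\phi$ is finite. Suppose that $\delta>0$.

If $N\leq1/\delta$, both $u$ and $u'$ are within $2/N$ of $\bar u_N$, and (2) applies. If $N>1/\delta$, then $\|u'-\bar u_N\|_\phi\leq2\delta$. In this case we apply (3) to $v=u'-\bar u_N$, and (2) to the pair $u,\bar u_N$. In both cases
\[
\|T_Nu'-T_Nu\|_\phi\leq C\kappa^{1/2}N^{-\eta}\delta.
\]
Since $u'-u=\sum_N(T_Nu'-T_Nu)$ pointwise, we get $\delta\leq C\kappa^{1/2}\delta$. This is impossible for $\kappa_0$ small.
\end{proof}

\begin{remark}
The solution in Theorem \ref{th:dist} does not depend on $\rho$. Parts (1) and (2) of Proposition \ref{prop:key} use only the size and the spectrum of $b_N$. They therefore apply to $(S_N-S_N')b$, where $S'_N$ is built from another kernel. On each strip, the integral of this difference along the solution is then $O(N^{-1-\eta})$, outside an event of probability $C\kappa^m$.
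\end{remark}

\subsection{An occupation estimate}

\begin{proof}[Proof of Lemma \ref{lem:occ}]
Suppose first that $F$ is smooth with compact support. Fix $s$, let $B_t=s^{-1/2}W_{s,t}$, which is a standard Brownian motion, and let $f(t,x)=F(s,t,s^{1/2}x)$. Write $\|\cdot\|$ for the norm of $L^q([0,1];L^p(\R^d))$, and put $Z_J(x)=\int_Jf(t,B_t+x)\dd t$. For every $m\geq2$,
\begin{equation}\label{eq:davie}
\|Z_J(x)\|_{m,\Omega}\leq C|J|^{1/2+\eta}\|f\|,\qquad\|\nabla Z_J(x)\|_{m,\Omega}\leq C|J|^\eta\|f\|.
\end{equation}
These bounds are known (see \cite[Section 3]{ALL23}); we recall the argument. If $p',q'\geq1$ and $c=1-\frac d{2p'}-\frac1{q'}>0$, the heat kernel bound and Khasminskii's lemma give
\[
\Big\|\int_J|h(t,B_t+x)|\dd t\Big\|_{m,\Omega}\leq C|J|^c\|h\|_{L^{q'}_tL^{p'}_x}.
\]
This contains the first bound. For the second, let $J=[t_0,t_1]$ and solve $\partial_tU+\frac12\Delta U=-f$ with $U(t_1)=0$. By It\^o's formula,
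\[
\nabla Z_J(x)=\nabla U(t_0,B_{t_0}+x)+\int_J\nabla^2U(t,B_t+x)\dd B_t.
\]
The heat kernel bound gives $\|\nabla U\|_\infty\leq C|J|^\eta\|f\|$. Maximal regularity for the heat equation \cite{Kr01} gives $\|\nabla^2U\|\leq C\|f\|$. We conclude by Burkholder's inequality and the previous estimate, with $h=|\nabla^2U|^2$ and $(p',q')=(p/2,q/2)$. This is the only place where $p\geq2$ is used.

Fix $m\geq\max(p,q)$ with $(2+d)/m\leq\eta/2$. Write $f=\sum_{k\in\mathbb Z^d}f^k$, using a smooth partition of unity at unit scale. The contribution of $f^k$ to $Z_J(x)$ and $\nabla Z_J(x)$ vanishes unless $\sup|B|\geq|x-k|-C$. So, by the Cauchy--Schwarz inequality, $\|f\|$ can be replaced in \eqref{eq:davie} by $\sum_ke^{-|x-k|}\|f^k\|$. Since $\sum_k\|f^k\|^m\leq C\|f\|^m$, the bounds \eqref{eq:davie} also hold for the norm of $L^m(\Omega\times\R^d)$. Consequently the variable $\Theta_0$ defined by
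\[
\Theta_0^m=\sum_{J\text{ dyadic}}|J|^2\Big(|J|^{-m(1/2+\eta)}\|Z_J\|^m_{L^m(\R^d)}+|J|^{-m\eta}\|\nabla Z_J\|^m_{L^m(\R^d)}\Big)
\]
satisfies $\|\Theta_0\|_{m,\Omega}\leq C\|f\|$.

Use Morrey's inequality at the scale $|J|^{1/2}$, together with $y^{1-d/m}\leq|J|^{-d/m}(|J|+y)$ for $y\geq0$. We obtain, for all dyadic $J$ and all $x,x'$,
\[
|Z_J(x)|\leq C\Theta_0|J|^{(1+\eta)/2},\qquad|Z_J(x)-Z_J(x')|\leq C\Theta_0|J|^{\eta/2}(|J|+|x-x'|).
\]
Let $\Sigma_k=\sum_{J'}Z_{J'}(\gamma_{\inf J'})$, where $J'$ runs over the dyadic subintervals of $J$ of length $2^{-k}|J|$. Then $\Sigma_k\to\int_Jf(t,B_t+\gamma_t)\dd t$, and
\[
|\Sigma_{k+1}-\Sigma_k|\leq C\Theta_0(2^{-k}|J|)^{\eta/2}(|J|+\Var_J\gamma).
\]
Sum over $k$ and replace $\gamma$ by $s^{-1/2}\gamma$. This shows that the best constant $\Theta(s)$ in \eqref{eq:occ} satisfies
\begin{equation}\label{eq:Theta}
\|\Theta(s)\|_{2,\Omega}\leq Cs^{-d/(2p)}\|F(s,\cdot,\cdot)\|.
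\end{equation}
It is jointly measurable, because the supremum over $\gamma$ can be restricted to a countable set of paths.

We pass to Borel $F$ as in \cite{Da07}. By outer regularity of Lebesgue measure, $F$ has a lower semicontinuous majorant with finite $L^qL^p$ norm, and we replace $F$ by it. This majorant is an increasing limit of nonnegative smooth functions with compact support. The best constants increase to the best constant for the limit, so \eqref{eq:Theta} persists by monotone convergence. Finally, $d/p+2/q<1$ and H\"older's inequality give
\[
\E\int_0^1\big(\Theta(s)^2+s^{-1/2}\Theta(s)\big)\dd s<\infty.\qedhere
\]
\end{proof}

\appendix
\section{Supercritical drifts}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $\gamma\in(0,1/2)$ and let $\mathbf e$ be a unit vector. The closed unit balls centred at $0$, $\gamma^{-2}\mathbf e$ and $-\gamma^{-2}\mathbf e$ are disjoint. Choose $\chi\in C_c^\infty(\R^d)$ with $\int\chi=0$, equal to $1$ on the first two balls and to $-1$ on the third. Set $b=0$ on the axes and
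\[
b(s,t,x)=(st)^{\gamma-1}\chi\big((st)^{-\gamma}x\big)\mathbf e\qquad\text{for }st>0.
\]
Then $\|b(s,t)\|_{L^p}=C(st)^{\gamma(1+d/p)-1}$. Since $\int\chi=0$, for $0\leq\beta\leq2$ we also have
\[
\|S_Nb(s,t)\|_\infty\leq C(st)^{\gamma-1}\min\{1,(N(st)^\gamma)^{d+1}\}\leq CN^\beta(st)^{\gamma(1+\beta)-1}.
\]
Under the assumptions of the theorem, the required $L^q$ bounds hold for $\gamma$ close to $1/2$; if $\beta>2$, we use the bound for $\beta=2$. By dominated convergence, $u\in\cV_0$ is a regularised solution if and only if $W+u$ solves \eqref{eq:main}.

By Kolmogorov's criterion for rectangular increments, almost surely $W_{s,t}/(st)^\gamma\to0$ as $st\to0$. Let $b^{\pm,n}$ equal $b$ where $st\geq1/n$, and $\pm(st)^{\gamma-1}\mathbf e$ where $0<st<1/n$. This drift is Lipschitz in $x$, so it has a unique solution $X^{\pm,n}$, which is adapted. For $st<1/n$,
\[
X^{\pm,n}_{s,t}=W_{s,t}\pm\gamma^{-2}(st)^\gamma\mathbf e.
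\]
As soon as $|W_{s,t}|\leq(st)^\gamma$ on $\{st<1/n\}$, the drifts $b$ and $b^{\pm,n'}$, $n'\geq n$, all agree along $X^{\pm,n}$. So the sequences $X^{\pm,n}$ are eventually constant, and their limits $X^\pm$ are strong solutions of \eqref{eq:main}. Their laws differ, because $X^\pm_{s,t}/(st)^\gamma\to\pm\gamma^{-2}\mathbf e$ as $st\to0$.

Finally, suppose that $u\in\cU$ is a regularised solution. Then $|u(s,t)|\leq C(st)^{1/2}$, so $|W_{s,t}+u(s,t)|\leq(st)^\gamma$ when $st$ is small. The equation then gives $u(s,t)=\gamma^{-2}(st)^\gamma\mathbf e$ for small $st$. This contradicts the bound on $u$.
\end{proof}

\end{document}
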